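\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\gft}{\mathsf{GFT}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\val}{\mathsf{Val}}
\newcommand{\WBB}{\textsf{WBB}}
\newcommand{\SBB}{\textsf{SBB}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hD}{\widehat D}
\newcommand{\hW}{\widehat W}

\title{Online Two-Sided Markets:\\ Finding and Learning the Optimal Truthful Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a market with one seller and $n$ buyers whose valuations are independent and otherwise arbitrary. We determine the mechanism that maximizes the gain from trade among \emph{all} deterministic mechanisms that are dominant-strategy incentive compatible, individually rational, and never run a deficit. It is a Myerson auction for a new notion of virtual value, followed by a single take-it-or-leave-it offer to the seller. It is strongly budget balanced and can be computed in near-linear time. An efficient algorithm was previously known for at most two buyers, and only within the class of strongly budget-balanced mechanisms.

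We then determine how fast this mechanism can be learned. Its sample complexity is $\tilde\Theta(n/\varepsilon^2)$. In repeated trade with \emph{asymmetric feedback}, where the buyers bid and the seller only accepts or rejects a price, the minimax regret is $\tilde\Theta(T^{2/3}+\sqrt{nT})$ for $T\ge n$. It is attained in polynomial time with exact budget balance in every round. The earlier guarantee under per-round budget balance was relative to the best second-price auction with a reserve, which can collect as little as a $1/n$ fraction of the optimum.
\end{abstract}

\section{Introduction}

An intermediary who runs a market wants goods to reach those who value them most. It must also make honest reporting optimal, keep participation voluntary, and avoid paying for trades out of its own pocket. \citet{MS83} proved that these goals conflict already with one seller and one buyer. The natural target is therefore the largest \emph{gain from trade} that the constraints allow.

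For one buyer and dominant strategies, the best mechanism is known to be a posted price \citep{HR87,DK15}. This is why the best fixed price is the right baseline in online bilateral trade, a problem introduced by \citet{CCCFL24} and now well understood.

With several buyers the picture changes. \citet{LCM25} began the online study of a market with one seller and many buyers. They observed that an auction reveals the buyers' bids even if the seller only says yes or no. Using this asymmetric feedback, they obtained $\tilde O(T^{2/3})$ regret against the best second-price auction with a reserve. That baseline is a convenient family rather than the optimum, since a truthful mechanism can let each buyer's price depend on the other bids in complicated ways. \citet{BFN24} studied the optimum over all strongly budget-balanced mechanisms for \emph{two} buyers. They showed that it cannot be learned from samples when valuations are correlated, and gave an efficient algorithm when they are independent. To our knowledge, for three or more buyers there was no description of the optimal mechanism, no efficient algorithm for it, and no regret bound against it.

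In this paper we provide all three, for any number of buyers with independent valuations.

\subsection{Our Results and Techniques}

Our first result identifies the optimal mechanism (Theorem~\ref{thm:opt}). Let $G_i(p)$ be the gain from trade obtained by posting the price $p$ to the seller and to buyer $i$ alone. Treat $G_i$ as \citet{M81} treats a revenue curve, and let $\varphi_i$ be the resulting ironed virtual value. The optimal mechanism selects the buyer with the highest positive $\varphi_i(b_i)$ and offers that buyer's threshold price to the seller. Its gain from trade is $\E[\max_i\varphi_i(b_i)]$.

The difficulty lies in the upper bound. A mechanism without deficits may keep or redistribute money, let the seller's report choose the buyer, and let the winning bid move the seller's price. The usual virtual-value accounting does not cover such mechanisms. We bound all of them by \emph{priority rules}, whose allocations need not be monotone. We then prove a counting inequality which shows that no priority rule beats the auction above.

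Our second result is that the sample complexity of the optimum is $\tilde\Theta(n/\varepsilon^2)$ (Theorems~\ref{thm:samples} and~\ref{thm:lbn}). The upper bound follows from a uniform convergence lemma for all auctions that rank buyers by scores. It uses only the fact that a bid affects such an auction when it is among the top two.

Our third result is that the minimax regret under asymmetric feedback is $\tilde\Theta(T^{2/3}+\sqrt{nT})$ (Theorems~\ref{thm:regret}, \ref{thm:lbn} and~\ref{thm:lbT}). So, as long as $n\le T^{1/3}$, competing with every truthful mechanism has the same rate as competing with one reserve price. Building an adaptive price grid for each buyer and treating the grid points as arms would give $n^{1/3}T^{2/3}$. We avoid coarse grids altogether. To estimate whether the seller accepts a price, we copy her answer to the \emph{next higher price} offered in a short batch of rounds. This estimate is optimistic at every price, and its average bias on the prices we actually offer is at most the inverse of the batch length. It reduces the problem to online linear optimization with full information.

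Table~\ref{tab} compares these results with earlier ones. We assume independence, while the reserve-price guarantee of \citet{LCM25} allows correlation. By the impossibility result of \citet{BFN24}, some such assumption is needed for our baseline.

\begin{table}[t]
\centering\small
\caption{Learning with one seller, against baselines that are budget balanced in every round.}\label{tab}
\begin{tabular}{lclll}
\toprule
 & \textbf{buyers} & \textbf{valuations} & \textbf{baseline} & \textbf{guarantee}\\
\midrule
\citet{CCCFL24} & $1$ & indep., bounded density & best price & regret $\tilde\Theta(T^{2/3})$\\
\citet{LCM25} & $n$ & arbitrary & best reserve & regret $\tilde O(T^{2/3})$\\
\citet{BFN24} & $2$ & correlated & all \SBB & not learnable\\
\citet{BFN24} & $2$ & independent & all \SBB & polynomially many samples\\
\midrule
\textbf{This paper} & $n$ & independent & all \WBB & $\tilde\Theta(n/\varepsilon^2)$ samples\\
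\textbf{This paper} & $n$ & independent & all \WBB & regret $\tilde\Theta(T^{2/3}+\sqrt{nT})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Further Related Works}

\paragraph{Dominant-strategy trade}
\citet{Mc92} gave a prior-free double auction that gives up at most one trade. This says nothing when only one item is for sale. In bilateral trade, keeping money does not help deterministic mechanisms \citep{DK15}, and our Theorem~\ref{thm:opt} extends this to $n$ independent buyers. \citet{BNS26} show that keeping money can help by an unbounded factor if truthfulness is required only in expectation. Hence our theorem cannot extend to that class. Ironing, and its reading in terms of quantiles, are due to \citet{M81} and \citet{BR89}; see \citet{E07} for finite supports.

\paragraph{Online learning in bilateral trade}
Global budget balance was introduced by \citet{BCCF24}, and tight rates against fixed prices were obtained by \citet{CJLZ25} and \citet{J26}. Richer baselines have been studied for one buyer: distributions over price pairs \citep{LPCM26}, all truthful mechanisms for the profit objective \citep{DDFS25}, and the Bayesian second best given samples \citep{SLW26}. We borrow from \citet{CCCFL24} and \citet{LCM25} the splitting of the gain from trade into two terms, one of which is estimated with uniformly random prices. Batching \citep{AK08} and optimistically biased estimates \citep{KNVM14} are standard bandit tools. Our $T^{2/3}$ lower bound follows the pattern of \citet{KL03}.

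\paragraph{Learning optimal auctions}
For revenue, \citet{GHZ19} obtained the additive sample complexity $\tilde\Theta(n/\varepsilon^2)$. We follow them in using variance-sensitive bounds on the empirical marginals. Passing from closeness of marginals to closeness of product measures on structured events is an idea of \citet{CD17}.

\section{Truthful Markets With Many Buyers and a Single Seller}\label{sec:model}

The seller owns one item and values it at $s\sim D_0$. Buyer $i\in[n]$ values it at $b_i\sim D_i$. The valuations are independent, each $D_i$ is an arbitrary Borel distribution on $[0,1]$, and $D=D_1\times\dots\times D_n$. Utilities are quasi-linear.

A \emph{mechanism} is a Borel map from reports $(s,b)\in[0,1]^{n+1}$ to an outcome. The outcome says which buyer, if any, gets the item, and specifies an arbitrary real transfer for every agent. The gain from trade is $b_i-s$ if buyer $i$ gets the item and $0$ if nobody does. We write $\gft(M)$ for its expectation.

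\subsection{Budget Balance}

A mechanism is \emph{weakly budget balanced} (\WBB) if, at every profile, the seller receives at most the sum of the buyers' payments. It is \emph{strongly budget balanced} (\SBB) if equality always holds. We call a mechanism \emph{truthful} if it is dominant-strategy incentive compatible, ex-post individually rational, and \WBB. Our baseline is
\[
\opt=\sup\{\gft(M): M\text{ truthful}\}.
\]
Lotteries over truthful mechanisms do not increase $\opt$. Every truthful mechanism has $0\le\gft(M)\le1$.

\paragraph{Score auctions}
Take nondecreasing functions $\sigma_i:[0,1]\to[0,\infty)$. Rank the buyers by $\sigma_i(b_i)$, breaking ties in favor of smaller indices. If the top buyer has a positive score, he is \emph{selected} and denoted by $i^*$. The \emph{price} $\tau$ is the infimum of the bids with which he would be selected. If $s\le\tau$, he gets the item and pays $\tau$ to the seller. There are no other transfers. Neither trader can change $\tau$, so a score auction is truthful and \SBB. It needs only a yes or a no from the seller.

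\subsection{Learning Problems}

\paragraph{Feedback}
In each round $t\in[T]$, fresh valuations $(s_t,b_t)$ are drawn and the learner runs a truthful mechanism $M_t$. The learner sees the bids $b_t$, names one price $p_t$ that may depend on them, and sees $\I(s_t\le p_t)$. As in \citet{LCM25}, this answer is recorded even if no buyer wants to trade. Their model also hides the bids below the reserve, and we treat that variant in Remark~\ref{rem:censored}.

\paragraph{Performance measure}
The regret is $R_T=T\cdot\opt-\E\big[\sum_{t\in[T]}\gft(M_t)\big]$. In the offline problem, the learner receives $m$ samples of $(s,b)$ and outputs one truthful mechanism. Running times count arithmetic operations.

\section{Virtual Values for Gain from Trade}\label{sec:opt}

Let $F(p)=\Prob(s\le p)$ and $W(p)=\E[(p-s)^+]=\int_0^pF(x)\,dx$. If a buyer of value $b$ is matched to the seller at a price $p\le b$, the expected gain is
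\[
V(b,p)=\E[(b-s)\I(s\le p)]=(b-p)F(p)+W(p).
\]
On $0\le p\le b\le1$, the function $V$ takes values in $[0,1]$ and is nondecreasing in both arguments. It is continuous in $b$ and right-continuous in $p$.

Let $\Q=[0,1]\cup\{2\}$, where the price $2$ stands for making no offer. For $p\in\Q$ and $\lambda\ge0$, define
\[
P_i(p)=\Prob(b_i\ge p),\qquad G_i(p)=\E[V(b_i,p)\I(b_i\ge p)],\qquad \pi_i(\lambda)=\sup_{p\in\Q}\{G_i(p)-\lambda P_i(p)\}.
\]
Thus $\pi_i(\lambda)$ is the best gain available from buyer $i$ when selecting him has opportunity cost $\lambda$.

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(a)] The supremum defining $\pi_i(\lambda)$ has a largest maximizer $\theta_i(\lambda)$. It is nondecreasing in $\lambda$ and equals $2$ for $\lambda\ge1$.
\item[(b)] Let $q_i(\lambda)=P_i(\theta_i(\lambda))$ and $\varphi_i(b)=\int_0^\infty\I(\theta_i(\lambda)\le b)\,d\lambda$. Then
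\[
\pi_i(\lambda)=\int_\lambda^\infty q_i(\mu)\,d\mu=\E[(\varphi_i(b_i)-\lambda)^+].
\]
\item[(c)] For every $p\in[0,1]$ and every Borel set $S\subseteq[p,1]$,
\[
\E[V(b_i,p)\I(b_i\in S)]\le\int_0^1\min\{D_i(S),q_i(\lambda)\}\,d\lambda.
\]
\end{enumerate}
\end{lemma}

We call $\varphi_i$ the \emph{virtual gain} of buyer $i$. It is the slope of the concave envelope of the points $(P_i(p),G_i(p))$, truncated at zero. With smooth positive densities, the slope before ironing is
\[
W(b)-\frac{F'(b)\,\E[(b_i-b)^+]}{-P_i'(b)} .
\]
The first term is the efficient gain from a buyer of value $b$. The second is the cost of serving him: the price for all higher types drops, and some sellers then refuse it.

To bound an arbitrary truthful mechanism we use a relaxation. A \emph{priority rule} is a family $U=(U_1,\dots,U_n)$ of Borel subsets of $[0,1]^n$ such that $U_i$ is upward closed in coordinate $i$. The sets may overlap. Buyer $i$ is \emph{eligible} at $b$ if $b\in U_i$. His \emph{reserve} is $r_i(b_{-i})=\inf\{b_i:b\in U_i\}$, or $2$ if this set is empty. The \emph{leader} $\ell$ is the eligible buyer with the highest bid, with ties broken by index. We set
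\[
\val(U)=\E\big[V(b_\ell,r_\ell(b_{-\ell}))\,\I(\text{a leader exists})\big].
\]
A leader can lose the lead by raising his bid, because this may make a higher bidder eligible. So a priority rule need not be implementable.

\begin{lemma}\label{lem:relax}
For every truthful $M$ there is a priority rule $U$, depending only on $M$ and $D_0$, such that $\gft(M)\le\val(U)$.
\end{lemma}

The next inequality is the core of the argument.

\begin{lemma}\label{lem:count}
Fix a priority rule, and let $\alpha_i(b_{-i})$ be the probability over $b_i$ that $i$ is the leader. For all $\theta_1,\dots,\theta_n\in\Q$ and $q_i=P_i(\theta_i)$,
\[
\sum_{i\in[n]}\E\big[\min\{\alpha_i(b_{-i}),q_i\}\big]\le1-\prod_{i\in[n]}(1-q_i).
\]
\end{lemma}

Combining the three lemmas gives our main theorem.

\begin{theorem}\label{thm:opt}
The score auction with scores $\varphi_1,\dots,\varphi_n$ maximizes the gain from trade among all truthful mechanisms. Moreover,
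\[
\opt=\max_U\val(U)=\E\Big[\max_{i\in[n]}\varphi_i(b_i)\Big]=\int_0^1\Big(1-\prod_{i\in[n]}(1-q_i(\lambda))\Big)d\lambda .
\]
\end{theorem}

If the buyers are identically distributed and their virtual gain is strictly increasing where it is positive, the optimum is a second-price auction with a reserve. For instance, uniform valuations give $\varphi_i(b)=(b-1/2)^+$, so the reserve $1/2$ is optimal for every $n$. In general such auctions are far from optimal.

\begin{example}
Let the seller have value $c_k=(2k-1)/(2n)$ with probability $L^k/\Sigma$, where $k\in[n]$, $L\ge2$ and $\Sigma=\sum_kL^k$. Let buyer $k$ have value $k/n$ with probability $\delta L^{-k}$, and value $0$ otherwise. Profiles with two nonzero bids contribute $O(\delta^2)$. At price $p$, buyer $k$ alone contributes
\[
G_k(p)=\frac{\delta}{\Sigma}\Big(\frac{\I(c_k\le p\le k/n)}{2n}+O(1/L)\Big).
\]
The intervals $[c_k,k/n]$ are disjoint. A common reserve lies in at most one of them, while the personal prices $c_k$ use all $n$. Letting $\delta\to0$ and then $L\to\infty$, the best second-price auction with a reserve obtains a fraction of $\opt$ that tends to $1/n$.
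\end{example}

\section{From Distributions to Samples}\label{sec:samples}

For a product distribution $Q$ of bids, a score auction $A$, and real functions $g,w$ of the price, let
\[
\Gamma_Q(A;g,w)=\E_{b\sim Q}\Big[\big((b_{i^*}-\tau)g(\tau)+w(\tau)\big)\,\I(\text{a buyer is selected})\Big].
\]
We extend $\Gamma_Q$ linearly to lotteries over auctions. Note that $\gft(A)=\Gamma_D(A;F,W)$.

Suppose that $Q_i$ has finite support $Z_i$, and let $Z=\bigcup_iZ_i$. Let $\A(Q)$ be the finite class of score auctions in which $\sigma_i(b)$ depends only on the largest point of $Z_i$ not exceeding $b$, and is $0$ if there is no such point. These auctions are defined for all bids, and their prices always lie in $Z$.

\begin{lemma}\label{lem:oracle}
For arbitrary real $g,w$ on $Z$, a maximizer of $\Gamma_Q(\cdot\,;g,w)$ over $\A(Q)$ can be computed with $O(N\log N)$ operations, where $N=\sum_i|Z_i|$. For $(g,w)=(F,W)$, it is optimal among all truthful mechanisms under $D_0\times Q$.
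\end{lemma}

In particular, for explicitly given finite distributions, the optimal mechanism is computable in near-linear time. Next, we compare the true distribution with the product of the empirical marginals.

\begin{lemma}\label{lem:uniform}
Let $\hD_i$ be the empirical distribution of $m$ samples from $D_i$, and let $\hD=\hD_1\times\dots\times\hD_n$. There is a universal constant $C$ such that, with probability at least $1-\delta$,
\[
|\Gamma_{\hD}(A;g,w)-\Gamma_D(A;g,w)|\le C\sqrt{n\ln(2nm/\delta)/m}
\]
simultaneously for all score auctions $A$ and all nondecreasing $g,w:[0,1]\to[0,1]$.
\end{lemma}

\begin{theorem}\label{thm:samples}
Given $O\big(n\varepsilon^{-2}\log(2n/(\varepsilon\delta))\big)$ samples, the optimal score auction for the product of the $n+1$ empirical marginals has gain from trade at least $\opt-\varepsilon$ with probability at least $1-\delta$.
\end{theorem}

\section{Achieving No-Regret With Respect to All Truthful Mechanisms}\label{sec:online}

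Under asymmetric feedback, Lemma~\ref{lem:uniform} takes care of the buyers, and a few random prices give a good estimate of $W$. The remaining task is to learn $F$. It may be discontinuous, and we observe it only at the prices that we offer.

Suppose that we run a lottery $x$ over score auctions for a batch of $B$ rounds, with an independent draw in each round. Let $p_r$ be the price and $y_r$ the seller's answer in round $r$ of the batch. If no buyer is selected, set $p_r=2$ and $y_r=1$. For $z\in[0,1]$, define the \emph{next-price estimate}
\begin{equation}\label{eq:next}
g(z)=y_r,\quad\text{where $r$ is the earliest round with the smallest price among those with }p_r\ge z .
\end{equation}
If no such round exists, set $g(z)=1$.

\begin{lemma}\label{lem:next}
The function $\bar g(z)=\E[g(z)]$ is nondecreasing, satisfies $F\le\bar g\le1$, and
\[
\Gamma_D(x;\bar g,W)\le\gft(x)+\frac1{B+1}.
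\]
\end{lemma}

So one batch gives an estimate at \emph{every} price. In expectation it undervalues no auction, and it barely overvalues the lottery that was played. We feed these estimates to follow-the-regularized-leader. The regularizer acts on the distribution of the price, so the regret depends on the logarithm of the number of prices rather than of the number of auctions.

Formally, fix $\hD$, let $Z$ be the union of the supports of its marginals, and let $d=|Z|+2$. Fix also an estimate $\hW$ with $0\le\hW(p)\le p$. Map each $A\in\A(\hD)$ to the vector $v(A)\in\mathbb{R}^d$ with coordinates
\[
v_z(A)=\E_{\hD}[(b_{i^*}-\tau)\I(\tau=z)]\ \ (z\in Z),\qquad v_W(A)=\E_{\hD}[\hW(\tau)],\qquad v_\bot(A)=1-v_W(A)-\sum_{z\in Z}v_z(A).
\]
Profiles without a selected buyer contribute zero to these expectations. Since $(b_{i^*}-\tau)+\hW(\tau)\le1$, the vector $v(A)$ lies in the probability simplex. Writing $\tilde g=((g(z))_{z\in Z},1,0)$, we have $\Gamma_{\hD}(A;g,\hW)=\langle v(A),\tilde g\rangle$. Let $X$ be the convex hull of the vectors $v(A)$, and let
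\[
\Psi(v)=\sum_k(v_k+1/d)\ln(v_k+1/d).
\]

The learner makes no trade in round $1$. It then runs Algorithm~\ref{alg} for $m=1,2,4,\dots$ until round $T$.

\begin{algorithm}[ht]
\caption{Epoch covering rounds $m+1,\dots,2m$}\label{alg}
\begin{algorithmic}[1]
\State Build $\hD$ from the bids of rounds $1,\dots,m$
\State $m_0\gets\lceil m^{2/3}\rceil$, \ $B\gets\lceil m^{1/3}\rceil$, \ $J\gets\lfloor(m-m_0)/B\rfloor$, \ $\eta\gets\sqrt{(\ln d)/\max\{J,1\}}$
\State For $m_0$ rounds, post a fresh uniform price $u_t\in[0,1]$ to the seller and to buyer $1$
\State $\hW(p)\gets\min\big\{p,\ \frac1{m_0}\sum_t\I(s_t\le u_t\le p)\big\}$, summing over these $m_0$ rounds
\For{$j=1,\dots,J$}
\State Let $v_j$ minimize $\Psi(v)-\eta\langle v,\sum_{l<j}\tilde g_l\rangle$ over $X$
\State Compute a lottery $x_j$ over $\A(\hD)$ with $\|v(x_j)-v_j\|_1\le1/m$
\State Run $x_j$ for $B$ rounds and form the estimate $g_j$ by \eqref{eq:next}
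\EndFor
\State Make no trade in the remaining rounds of the epoch
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:regret}
For all independent distributions on $[0,1]$, this learner runs a truthful \SBB\ mechanism in every round, takes time polynomial in $n$ and $T$, and guarantees
\[
R_T=O\Big(\big(T^{2/3}+\sqrt{nT}\big)\sqrt{\log(2nT)}\Big).
\]
\end{theorem}

\begin{remark}\label{rem:censored}
Only the first line of Algorithm~\ref{alg} learns from bids. Suppose that bids below a reserve are hidden, as in \citet{LCM25}. We can then start each epoch with $\lceil n^{1/3}m^{2/3}\rceil$ second-price auctions without a reserve and build $\hD$ from those. The same proof gives regret $\tilde O(n^{1/3}T^{2/3})$ against all truthful mechanisms.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

Both terms of the regret bound are necessary, even for learners that may run any truthful mechanism. The first bound comes from learning the buyers and holds under full feedback.

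\begin{theorem}\label{thm:lbn}
Let $m\ge n$. For every algorithm that maps $m$ samples to a truthful mechanism, there is an instance on which its gain from trade is at most $\opt-\sqrt{n/m}/480$ with probability at least $1/7$. For $T\ge n$, every online learner has $R_T\ge\sqrt{nT}/240$ on some instance, even if it observes $s_t$.
\end{theorem}

The second bound comes from learning the seller.

\begin{theorem}\label{thm:lbT}
For every $n\ge1$, every learner with asymmetric feedback has $R_T=\Omega(T^{2/3})$ on some instance, even if it knows $D$.
\end{theorem}

\section{Open Problem: Many Agents on Both Sides}

Reflecting all valuations by $x\mapsto1-x$ gives the same results for one buyer and many sellers. With several agents on each side, our approach breaks down. The curve $G_i$ uses the fact that buyer $i$ always faces the same counterpart, and with several trades the surplus of one can finance another. We do not know whether the optimal truthful mechanism for independent valuations can be computed in polynomial time, even with two sellers and two buyers.

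\appendix

\section{Proofs Omitted from Section~\ref{sec:opt}}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
We drop the index $i$. Given $p\in[0,1]$ and $\lambda\ge0$, let $p'$ be the least $b\in[p,1]$ with $V(b,p)\ge\lambda$, or $2$ if there is none. Since $V$ is monotone in both arguments,
\begin{equation}\label{eq:raise}
\E[(V(b,p)-\lambda)^+\I(b\ge p)]=\E[(V(b,p)-\lambda)\I(b\ge p')]\le G(p')-\lambda P(p').
\end{equation}

(a) The left side of \eqref{eq:raise} is at least $G(p)-\lambda P(p)$. Also, either $p'=2$ or $W(p')=V(p',p')\ge\lambda$. So every price is weakly beaten by a weakly larger one in the compact set $\Q_\lambda=\{p\le1:W(p)\ge\lambda\}\cup\{2\}$. For each $b$, the map $p\mapsto(V(b,p)-\lambda)\I(p\le b)$ is nonnegative and upper semicontinuous on $\Q_\lambda$. By the reverse Fatou lemma, $G-\lambda P$ is upper semicontinuous on $\Q_\lambda$. Hence a largest maximizer exists.

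Let $\lambda<\lambda'$ and suppose that $\theta(\lambda)>\theta(\lambda')$. Then $P(\theta(\lambda))\le P(\theta(\lambda'))$. So $\theta(\lambda)$, which is weakly better than $\theta(\lambda')$ at cost $\lambda$, is also weakly better at cost $\lambda'$. This contradicts the choice of $\theta(\lambda')$. Finally, $G\le P$ gives $\theta(\lambda)=2$ for $\lambda\ge1$.

(b) The function $\pi$ is convex and $1$-Lipschitz, has the subgradient $-q(\lambda)$ at $\lambda$, and vanishes for large $\lambda$. This gives the first equality. As $\theta$ is monotone, $(\varphi(b)-\lambda)^+=\int_\lambda^\infty\I(\theta(\mu)\le b)\,d\mu$. Taking expectations gives the second.

(c) By \eqref{eq:raise}, $\E[V(b,p)\I(b\in S)]\le\pi(\lambda)+\lambda\,\Prob(b\in S)$ for every $\lambda\ge0$. Let $\lambda$ be the length of the interval $\{\mu\ge0:q(\mu)>\Prob(b\in S)\}$ and apply (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
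We use two standard consequences of incentive compatibility. A buyer who gets the item still gets it with a higher bid. Given the other reports, an agent's transfer is the same for all reports with which that agent trades. We first prove the following property.
\begin{quote}
$(*)$ If buyer $i$ gets the item at $(s^\circ,b_i^\circ,b_{-i})$, and the item is sold to anyone at $(s,b_i,b_{-i})$ with $b_i\ge b_i^\circ$, then $s\le b_i^\circ$.
\end{quote}
Write $b=(b_i,b_{-i})$. Buyer $i$ also gets the item at $(s^\circ,b)$, and pays what he pays with the bid $b_i^\circ$. By individual rationality this is at most $b_i^\circ$, and every other buyer pays at most $0$. By \WBB, the seller receives at most $b_i^\circ$ at $(s^\circ,b)$. She sells at both $(s^\circ,b)$ and $(s,b)$, so she receives the same amount at $(s,b)$. By her individual rationality, this amount is at least $s$. This proves $(*)$.

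Let $U_i$ be the set of $b$ at which buyer $i$ gets the item with positive probability over $s\sim D_0$. It is Borel and upward closed in coordinate $i$. Fix $b$. If there is no leader, then almost surely there is no trade. Otherwise, for almost every $s$ at which trade occurs, the recipient is eligible and so has value at most $b_\ell$. Applying $(*)$ to the leader, with $b_\ell^\circ$ ranging over his eligible bids up to $b_\ell$, gives $s\le r_\ell(b_{-\ell})\le b_\ell$. Hence the expected gain given $b$ is at most $V(b_\ell,r_\ell(b_{-\ell}))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We use induction on $n$, over all product distributions. The case $n=1$ is immediate. Let $k$ be a buyer with the largest threshold $\theta=\theta_k$, and let $t_j=P_j(\theta)$. Then $t_j\le q_j$ for all $j$, and $t_k=q_k$. If some $t_j$ equals $1$, the right side of the claim is $1$, and we are done because $\sum_j\E[\alpha_j]\le1$. So assume that the box $H=\{b:b_j<\theta\ \text{for all }j\}$ has positive probability.

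Fix $j$ and $b_{-j}$. Write $\alpha_j=\alpha_j^{\rm in}+\alpha_j^{\rm out}$, according to whether $b\in H$. We claim that
\begin{equation}\label{eq:split}
\min\{\alpha_j,q_j\}\le\alpha_j^{\rm out}+\min\{\alpha_j^{\rm in},\,q_j-t_j\}.
\end{equation}
This is clear if $\alpha_j^{\rm in}=0$. Otherwise all bids in $b_{-j}$ are below $\theta$, and $j$ is eligible with some bid below $\theta$. With any bid $b_j\ge\theta$, he is then both eligible and the highest bidder, so he leads. Thus $\alpha_j^{\rm out}=t_j$, and \eqref{eq:split} holds with equality.

There is at most one leader, so $\sum_j\E[\alpha_j^{\rm out}]\le1-\Prob(H)$. The last term of \eqref{eq:split} vanishes for $j=k$. Let primes denote quantities under the product distribution obtained by conditioning on $H$. Then $q_j'=(q_j-t_j)/(1-t_j)$. Moreover, $\alpha_j^{\rm in}=(1-t_j)\alpha_j'$ when all bids in $b_{-j}$ are below $\theta$, and $\alpha_j^{\rm in}=0$ otherwise. Therefore
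\[
\sum_j\E[\min\{\alpha_j,q_j\}]\le1-\Prob(H)+\Prob(H)\sum_{j\ne k}\E'[\min\{\alpha_j',q_j'\}].
\]
Now fix $b_k$ and delete buyer $k$. What remains is a priority rule for $n-1$ buyers, in which each of them leads at least whenever he led before. By induction, the last sum is at most $1-\prod_{j\ne k}(1-q_j')$. Finally,
\[
\Prob(H)\prod_{j\ne k}(1-q_j')=(1-t_k)\prod_{j\ne k}(1-q_j)=\prod_j(1-q_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Since each $\theta_i$ is monotone, $\max_i\varphi_i(b_i)=\int_0^1\I(\exists i:\theta_i(\lambda)\le b_i)\,d\lambda$. Taking expectations gives the last equality in the statement.

\emph{Upper bound.} Fix a priority rule. Given $b_{-i}$, the bids with which $i$ leads form a subset of $[r_i(b_{-i}),1]$ of probability $\alpha_i(b_{-i})$. By Lemma~\ref{lem:one}(c) and Lemma~\ref{lem:count},
\[
\val(U)\le\int_0^1\sum_i\E[\min\{\alpha_i,q_i(\lambda)\}]\,d\lambda\le\int_0^1\Big(1-\prod_i(1-q_i(\lambda))\Big)d\lambda .
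\]
By Lemma~\ref{lem:relax}, this also bounds $\opt$.

\emph{The auction attains the bound.} Fix $i$ and $b_{-i}$, and let $\lambda$ be the largest score of another buyer, or $0$ if $n=1$. The set $S$ of bids with which $i$ is selected is either $\{\varphi_i>\lambda\}$, or $\{\varphi_i\ge\lambda\}$ with $\lambda>0$. Let $\tau=\inf S$. We claim that
\begin{equation}\label{eq:attain}
\E[(V(b_i,\tau)-\lambda)\I(b_i\in S)]\ge\pi_i(\lambda),
\end{equation}
where the left side is $0$ if $S$ is empty. Recall that $\pi_i$ is continuous and that
\[
\pi_i(\mu)=\E[(V(b_i,\theta_i(\mu))-\mu)\I(b_i\ge\theta_i(\mu))].
\]
In the first case, the sets $[\theta_i(\mu),1]$ increase to $S$ as $\mu\downarrow\lambda$. If $S$ is nonempty, then $\theta_i(\mu)\downarrow\tau$. Right-continuity of $V$ in the price and dominated convergence give \eqref{eq:attain} with equality. In the second case, these sets decrease to $S$ as $\mu\uparrow\lambda$, and $V(b,\theta_i(\mu))\le V(b,\tau)$ for $b\in S$. Hence
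\[
\pi_i(\mu)\le\E[(V(b_i,\tau)-\mu)\I(b_i\in S)]+D_i\big([\theta_i(\mu),1]\setminus S\big),
\]
and \eqref{eq:attain} follows in the limit.

By \eqref{eq:attain} and Lemma~\ref{lem:one}(b),
\[
\E[V(b_i,\tau)\I(b_i\in S)]\ge\pi_i(\lambda)+\lambda D_i(S)=\E[\varphi_i(b_i)\I(b_i\in S)].
\]
Averaging over $b_{-i}$ and summing over $i$, the auction gains at least $\E[\max_i\varphi_i(b_i)]$.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:samples}}

We use the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \citep{Ma90}. It states that the empirical distribution function of $m$ independent samples is within $x$ of the true one everywhere, except with probability $2e^{-2mx^2}$.

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Expectations are under $Q$. For $p\in Z_i\cup\{2\}$, redefine
\[
G_i(p)=\E[((b_i-p)g(p)+w(p))\I(b_i\ge p)],\qquad G_i(2)=0.
\]
Define $\pi_i,\theta_i,\varphi_i$ as before, using only these finitely many prices. Largest maximizers exist, and $\theta_i(\lambda)=2$ for large $\lambda$. The monotonicity of $\theta_i$ and Lemma~\ref{lem:one}(b) hold with the same proofs.

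Take any $A\in\A(Q)$ and fix $b_{-i}$. Buyer $i$ is selected on a set $[\tau,1]$ with $\tau\in Z_i\cup\{2\}$, and contributes $G_i(\tau)$. If $\tau\ne2$, put $\lambda=\varphi_i(\tau)$. Then
\[
G_i(\tau)\le\pi_i(\lambda)+\lambda P_i(\tau)=\E[\varphi_i(b_i)\I(b_i\ge\tau)].
\]
Hence $\Gamma_Q(A;g,w)\le\E[\max_i\varphi_i(b_i)]$.

The auction with scores $\varphi_i$ belongs to $\A(Q)$ and attains this bound. Indeed, let $\lambda$ be the largest competing score. The threshold $\tau$ of buyer $i$ equals $\theta_i(\mu)$ for all $\mu$ close enough to $\lambda$ on one side. By continuity, $G_i(\tau)=\pi_i(\lambda)+\lambda P_i(\tau)$, which again equals $\E[\varphi_i(b_i)\I(b_i\ge\tau)]$. The scores are the truncated slopes of the concave envelopes of the points $(P_i(p),G_i(p))$. They are computed by sorting, prefix sums, and a convex hull scan.

Finally, let $(g,w)=(F,W)$. Raising a price to the next point of $Z_i\cup\{2\}$ preserves $P_i$ and does not decrease $G_i$. So the largest maximizers in Lemma~\ref{lem:one} lie in $Z_i\cup\{2\}$, and the auction of Theorem~\ref{thm:opt} belongs to $\A(Q)$.
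\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Call a subset of $[0,1]$ a \emph{ray} if it is upward closed. Let $c=\sqrt{\ln(2nm/\delta)/m}$ and $\rho=c+1/\sqrt m$, so that $\rho=O(c)$.

\emph{Step 1: the marginals.} With probability at least $1-\delta$,
\begin{equation}\label{eq:rays}
\big|\hD_i(I)^{1/2}-D_i(I)^{1/2}\big|\le\rho\qquad\text{for all $i$ and all rays }I.
\end{equation}
To see this, generate each sample as a nonincreasing function of a uniform variable. A ray $I$ then corresponds to an initial segment of $[0,1]$ of length $D_i(I)$. The binary relative entropy satisfies $\mathrm{kl}(x,y)\ge(\sqrt x-\sqrt y)^2$. So, by the Chernoff--Hoeffding bound, the square root of the empirical frequency of $[0,k/m]$ is within $c$ of $\sqrt{k/m}$, except with probability $2e^{-mc^2}$. Take a union bound over $i\in[n]$ and $k\in[m]$. Every initial segment lies between two consecutive such intervals, and $\sqrt{(k+1)/m}-\sqrt{k/m}\le1/\sqrt m$. This gives \eqref{eq:rays}, which we assume from now on.

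For $u\in[0,1]$, let $Q_i^u=(1-u)D_i+u\hD_i$ and $Q^u=Q_1^u\times\dots\times Q_n^u$. The number $Q_i^u(I)$ lies between $D_i(I)$ and $\hD_i(I)$. Hence \eqref{eq:rays} implies
\begin{equation}\label{eq:rays2}
|\hD_i(I)-D_i(I)|\le\rho\big(2Q_i^u(I)^{1/2}+\rho\big).
\end{equation}

\emph{Step 2: the effect of one bid.} Let $h(b)\in[0,2]$ be the integrand in the definition of $\Gamma$. Fix $j$ and $b_{-j}$, and view $h$ as a function of $b_j$. Its total variation is at most $6$, for the following reasons.
\begin{itemize}
\item On the ray where $j$ is selected, the price is constant, so the variation is at most $1$.
\item Off that ray, either $h=0$, or a fixed buyer $i$ is selected at a price $\tau$ that is nondecreasing in $b_j$. In the latter case $h=(b_ig(\tau)+w(\tau))-\tau g(\tau)$, whose variation is at most $3$.
\item The jump between the two parts is at most $2$.
\end{itemize}
Let $I_j(b_{-j})$ be the ray of bids with which $j$ is ranked first or second. The selected buyer and the price depend only on the top two buyers, so $h$ is constant off $I_j$.

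By the Jordan decomposition, $h$ is a constant plus $h^+-h^-$. Here $h^+$ and $h^-$ are nonnegative, nondecreasing, vanish off $I_j$, and satisfy $h^+(1)+h^-(1)\le6$. Their level sets $\{h^\pm>y\}$, for $y\ge0$, are rays contained in $I_j$. Integrating \eqref{eq:rays2} over $y$ gives
\[
\Big|\int h\,d(\hD_j-D_j)\Big|\le6\rho\big(2Q_j^u(I_j)^{1/2}+\rho\big).
\]

\emph{Step 3: interpolation.} At most two buyers are in the top two, so $\sum_j\E_{Q^u}[Q_j^u(I_j(b_{-j}))]\le2$. By the product rule and the Cauchy--Schwarz inequality,
\[
\Big|\frac{d}{du}\E_{Q^u}[h]\Big|=\Big|\sum_j\E_{b_{-j}\sim Q^u_{-j}}\int h\,d(\hD_j-D_j)\Big|\le6\rho\big(2\sqrt{2n}+n\rho\big).
\]
If $\rho\sqrt n\le1$, integrating over $u$ gives $|\Gamma_{\hD}-\Gamma_D|\le23\rho\sqrt n$. Otherwise this bound follows from $0\le h\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
Let $\widehat F$ and $\hW$ be the functions $F$ and $W$ of the seller's empirical distribution. Since $|\hW(p)-W(p)|\le p\|\widehat F-F\|_\infty$, every score auction satisfies
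\[
|\Gamma_{\hD}(A;\widehat F,\hW)-\Gamma_{\hD}(A;F,W)|\le\|\widehat F-F\|_\infty .
\]
By the DKW inequality and Lemma~\ref{lem:uniform}, with probability at least $1-\delta$ the empirical and true gains of all score auctions differ by at most $\varepsilon/2$. By Theorem~\ref{thm:opt}, some score auction attains $\opt$. So the empirically optimal one attains at least $\opt-\varepsilon$.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:online}}

\begin{proof}[Proof of Lemma~\ref{lem:next}]
Set $F(2)=\bar g(2)=1$. Let $\nu(z)$ be the smallest of $p_1,\dots,p_B,2$ that is at least $z$. The prices are independent of the seller's valuations, so $\bar g(z)=\E[F(\nu(z))]$. Since $\nu$ is nondecreasing and $\nu(z)\ge z$, the first two claims follow.

Let $p_0$ be an independent copy of $p_1$. Using $\bar g\ge F$ and $b_{i^*}-\tau\le1$,
\[
\Gamma_D(x;\bar g,W)-\gft(x)\le\E[\bar g(p_0)-F(p_0)]=\E[F(\nu(p_0))-F(p_0)].
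\]
The variables $p_0,\dots,p_B$ are exchangeable. Sort them as $p_{(0)}\le\dots\le p_{(B)}$, and set $p_{(B+1)}=2$. If $p_0$ takes position $k$, then $\nu(p_0)\le p_{(k+1)}$. Hence the last expectation is at most
\[
\frac1{B+1}\,\E\sum_{k=0}^B\big(F(p_{(k+1)})-F(p_{(k)})\big)\le\frac1{B+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
Each round runs a posted price or a score auction, or makes no trade. So its mechanism is truthful and \SBB, and its expected regret lies in $[0,1]$. In particular, cutting the last epoch short cannot increase the regret, and it suffices to analyze complete epochs. Fix one, with $J\ge1$; the finitely many epochs with $J=0$ cost $O(1)$.

\emph{Estimation errors.} Apply Lemma~\ref{lem:uniform} with $\delta=1/m$. Let $\Delta$ be its bound when its event holds, and $\Delta=2$ otherwise. Then $\E[\Delta]=O(\sqrt{n\log(2nm)/m})$.

Next, $\Prob(s_t\le u_t\le p)=W(p)\le p$. Before truncation at $p$, the function $\hW$ is the empirical distribution function of the variables that equal $u_t$ if $s_t\le u_t$ and $2$ otherwise. By the DKW inequality, $\xi=\|\hW-W\|_\infty$ satisfies $\E[\xi]=O(m^{-1/3})$.

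\emph{Online linear optimization.} We use the following bound \citep[Theorem~2.11]{SS12}. Suppose that the regularizer is $\beta$-strongly convex in $\ell_1$ and has range at most $\Lambda$, and that the $J$ linear gains have coefficients in $[-1,1]$. Then follow-the-regularized-leader has regret at most $\Lambda+J/\beta$.

On the simplex, $\sum_k(v_k+1/d)=2$. Hence $\Psi$ has range at most $2\ln d$. Its Hessian is diagonal with entries $1/(v_k+1/d)$, so it is $\frac12$-strongly convex in $\ell_1$ by Cauchy--Schwarz. Applying the bound to $\Psi/\eta$, every $A\in\A(\hD)$ satisfies
\begin{equation}\label{eq:ftrl}
\sum_{j\in[J]}\big(\Gamma_{\hD}(A;g_j,\hW)-\Gamma_{\hD}(x_j;g_j,\hW)\big)\le4\sqrt{J\ln d}+J/m .
\end{equation}

\emph{Back to the true gains.} Let $A^*\in\A(\hD)$ be optimal under $D_0\times\hD$, as in Lemma~\ref{lem:oracle}. Let $A^\circ$ be the score auction that is optimal under $D_0\times D$. Let $\bar g_j$ be the expectation of $g_j$ given the history before batch $j$. That history determines $A^*$, $\hW$ and $x_j$. So \eqref{eq:ftrl} holds in expectation for $A=A^*$, with $\bar g_j$ in place of $g_j$. By Lemmas~\ref{lem:uniform} and~\ref{lem:next},
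\begin{align*}
\Gamma_{\hD}(A^*;\bar g_j,\hW)&\ge\Gamma_{\hD}(A^*;F,W)-\xi\ge\Gamma_{\hD}(A^\circ;F,W)-\xi\ge\opt-\Delta-\xi,\\
\Gamma_{\hD}(x_j;\bar g_j,\hW)&\le\Gamma_D(x_j;\bar g_j,W)+\Delta+\xi\le\gft(x_j)+1/B+\Delta+\xi .
\end{align*}
Each batch has $B$ rounds, $BJ\le m$, and $d\le nm+2$. The regret of the epoch is therefore at most
\[
m_0+B+4\sqrt{Bm\ln d}+1+m\big(1/B+2\E[\Delta]+2\E[\xi]\big)=O\Big(\big(m^{2/3}+\sqrt{nm}\big)\sqrt{\log(2nm)}\Big).
\]
Summing over $m=1,2,4,\dots$ with $m<T$ gives the bound.

\emph{Running time.} For any vector $y$,
\[
\langle v(A),y\rangle=y_\bot+\Gamma_{\hD}\big(A;\,(y_z-y_\bot)_{z\in Z},\,(y_W-y_\bot)\hW\big).
\]
So Lemma~\ref{lem:oracle} optimizes linear functions over $X$. The vector $v(A)$ is computable in polynomial time, because the probability that buyer $i$ would be selected with a given bid is a product over the other buyers.

For a convex objective with an $L$-Lipschitz gradient on a polytope of Euclidean diameter $\mathrm{diam}$, the Frank--Wolfe method has error at most $2L\,\mathrm{diam}^2/(k+2)$ after $k$ steps \citep{Ja13}. Here $L=d$ and $\mathrm{diam}^2\le2$. After $16dm^2$ steps we obtain an explicit lottery whose error is at most $1/(4m^2)$. By strong convexity, its vector is within $1/m$ of $v_j$ in $\ell_1$.
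\end{proof}

\section{Proofs Omitted from Section~\ref{sec:lower}}

We use $\mathrm{kl}(x,y)\le(x-y)^2/(y(1-y))$ and Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:lbn}]
Let $\gamma=\frac15\sqrt{n/m}$, and draw $\omega\in\{-1,1\}^n$ uniformly. The seller has value $0$ or $2/3$ with equal probability. Buyer $i$ has value $1/3$ with probability $(\frac12+\omega_i\gamma)/(2n)$, value $1$ with probability $(\frac12-\omega_i\gamma)/(2n)$, and value $0$ otherwise.

We have $G_i(p)\le G_i(1/3)$ for $p\le1/3$, and $G_i(p)\le G_i(1)$ for $p>1/3$. From $V(\frac13,\frac13)=\frac16$, $V(1,\frac13)=\frac12$ and $V(1,1)=\frac23$, we get
\[
G_i(1/3)-G_i(1)=\frac{\omega_i\gamma}{6n}.
\]

Given a truthful $M$, let $U$ be its priority rule from Lemma~\ref{lem:relax}, which does not depend on $\omega$. Define the guess $\hat\omega_i=1$ if $r_i(0,\dots,0)\le1/3$, and $\hat\omega_i=-1$ otherwise. Let $Y$ be the number of wrong guesses.

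Form $U'$ by changing each $U_i$ only on the line $b_{-i}=0$. There, make $i$ eligible exactly when his bid is at least the better of the prices $1/3$ and $1$. Profiles with two or more nonzero bids are unaffected, and a leader with bid $0$ contributes $V(0,0)=0$. So the remaining profiles contribute at most $\sum_i\Prob(b_{-i}=0)\,G_i(r_i(0,\dots,0))$ to $\val(U)$. They contribute exactly $\sum_i\Prob(b_{-i}=0)\max_pG_i(p)$ to $\val(U')$. Since $\Prob(b_{-i}=0)\ge1/2$, Theorem~\ref{thm:opt} gives
\[
\opt-\gft(M)\ge\val(U')-\val(U)\ge\frac{\gamma Y}{12n}.
\]

Flipping $\omega_i$ changes the law of the $m$ samples by a relative entropy of at most
\[
\frac m{2n}\cdot\frac{4\gamma^2}{1/4-\gamma^2}\le\frac12 .
\]
The total variation distance is thus at most $1/2$, and each guess is wrong with probability at least $1/4$. Hence $\E[Y]\ge n/4$. As $Y\le n$, this gives $\Prob(Y\ge n/8)\ge1/7$, and the first claim follows for some $\omega$.

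Averaged over $\omega$, the expected loss is at least $\gamma/48$. In every round, an online learner is an algorithm that uses at most $m=T$ samples. Summing over the rounds gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbT}]
Let $K$ be the least even integer with $K\ge8$ and $K^3\ge48T$. Let $z_l=\frac12+\frac l{32K^2}$ for $l\in[K]$, and let $z_0=-1$. Buyer $1$ has value $1$ with probability $1/2$, and each value $z_1,\dots,z_K$ with probability $1/(2K)$. All other buyers have value $0$. In instance $0$, the seller has value $0$ with probability $1/2$, and each value $z_1,\dots,z_K$ with probability $1/(2K)$. Instance $k\in[K/2]$ moves the seller's atom at $z_{k+1}$ to $z_k$.

Consider instance $k$. Replacing each of $z_1,\dots,z_K$ by $1/2$ changes the gain of any trade by at most $1/(32K)$. Up to this error,
\[
G_1(z_l)=\frac14+\frac{K-l+1}{8K}+\frac{l+\I(l=k)}{8K}=\frac38+\frac{1+\I(l=k)}{8K}.
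\]
Also $G_1(1)\le3/8$, and raising a price to the next atom of buyer $1$ does not decrease $G_1$. So every price $p\notin(z_{k-1},z_k]$ has $G_1(p)\le\opt-1/(16K)$.

For a truthful $M$, let $p(M)$ be the infimum of the bids $b_1$ with which buyer $1$ gets the item at $(s,b_1,0,\dots,0)$ for some $s$. Set $p(M)=2$ if there is no such bid. By property $(*)$ in the proof of Lemma~\ref{lem:relax}, every such trade has $s\le p(M)\le b_1$. Trades with the other buyers gain nothing. Hence $\gft(M)\le G_1(p(M))$ in every instance.

Let $N_k$ count the rounds with $p_t\in[z_k,z_{k+1})$, and let $H_k$ count the rounds with $p(M_t)\in(z_{k-1},z_k]$. Then $\sum_kN_k\le T$ and $\sum_kH_k\le T$. The seller's distribution functions in instances $0$ and $k$ differ only on $[z_k,z_{k+1})$. There they differ by $1/(2K)$ and lie in $[1/2,7/8]$. By the chain rule, the relative entropy between the two laws of the interaction is at most $3\E_0[N_k]/K^2$. Its average over $k\in[K/2]$ is at most $6T/K^3\le1/8$.

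By Pinsker's and Jensen's inequalities, the average total variation distance is at most $1/4$. So the average of $\E_k[H_k]$ is at most $2T/K+T/4\le T/2$. For some $k$, the regret is therefore at least
\[
\frac T2\cdot\frac1{16K}=\Omega(T^{2/3}).\qedhere
\]
\end{proof}

\end{document}
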